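# Raising operators and Hanlon's conjecture on Jack polynomials

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we apply the raising operators of Kirillov and Noumi [KN] to a conjecture of P. Hanlon [H] on the power sum expansion of Jack polynomials. We prove the conjecture for all rectangles, and for a four-parameter family of shapes containing them. For arbitrary shapes we prove its counterpart for the Stanley–Féray character formula, and we deduce an asymptotic form of the conjecture itself. We do not prove the conjecture for every shape.

Let
$$J_\lambda=\sum_{\mu\vdash n}\theta^\lambda_\mu(\alpha)\,p_\mu \tag{1}$$
be the Jack polynomial of a partition $\lambda$ of $n$, normalized by $\theta^\lambda_{(1^n)}=1$. For a permutation $\pi$ of cycle type $\mu$ we write $p_\pi=p_\mu$ and $\operatorname{cyc}\pi=\ell(\mu)$. Let $R_\lambda$ and $C_\lambda$ be the row group and the column group of the diagram $\lambda$. Young's formula says that
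$$J_\lambda\big|_{\alpha=1}=\sum_{\sigma\in R_\lambda,\ \tau\in C_\lambda}\operatorname{sgn}(\tau)\,p_{\tau\sigma}. \tag{2}$$

**Conjecture** (Hanlon, 1988). *There is a function $w:R_\lambda\times C_\lambda\to\mathbb N$ such that*
$$J_\lambda=\sum_{\sigma\in R_\lambda,\ \tau\in C_\lambda}\operatorname{sgn}(\tau)\,\alpha^{w(\sigma,\tau)}\,p_{\tau\sigma}. \tag{3}$$

To our knowledge, the only infinite families for which this was known are hooks and shapes with two columns or, dually, two rows. The value $\alpha=2$ is studied in [FS2], and the problem is raised again in [HW] and [BD]. Our main result is the following.

**Theorem 1.** *Suppose that the parts of $\lambda$ greater than $1$ are all equal, with at most one exception. Then Hanlon's conjecture holds for $\lambda$ and for $\lambda'$.*

(See Section 6.) The smallest partition not covered by Theorem 1 is $(4,3,2,1)$. The proof rests on an explicit expansion, which for a rectangle reads
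$$J_{(r^m)}=\sum_{\sigma}\ \prod_{j=1}^{r-1}\binom{\alpha(r-j)+s_j-1}{s_j}\sum_{\tau\in C_\lambda}\operatorname{sgn}(\tau)\,p_{\tau\sigma}. \tag{4}$$
Here $\sigma$ runs over the row permutations that move no box more than one step to the right, and $s_j$ is the number of boxes moved from column $j$ to column $j+1$.

We turn to arbitrary shapes. Let $\pi$ be a permutation of type $\mu$ on a set $V$ with $k$ elements. The *Jack character* of Lassalle [L] is
$$\operatorname{Ch}_\pi(\lambda)=\frac{z_{\mu\cup 1^{n-k}}}{(n-k)!}\,\theta^\lambda_{\mu\cup 1^{n-k}}(\alpha), \tag{5}$$
understood to be $0$ if $k>n$. A *placement* of $\pi$ in $\lambda$ consists of a factorization $\pi=\tau\sigma$ and a map $v\mapsto(\operatorname{row}v,\operatorname{col}v)$ from $V$ to $\lambda$, with $\operatorname{row}$ constant on the cycles of $\sigma$ and $\operatorname{col}$ constant on the cycles of $\tau$. The map need not be injective.

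Given a placement, let $\sigma_j$ be the first-return map of $\sigma$ on $V_j=\{v:\operatorname{col}v\ge j\}$. Let $t_j$ be the number of cycles of the permutation $\pi_j=\tau\sigma_j$ of $V_j$ that meet column $j$.

**Theorem 2.** *For every $\lambda$ and every $\pi$,*
$$\operatorname{Ch}_\pi(\lambda)=\sum_{\text{placements}}\operatorname{sgn}(\tau)\,\alpha^{d},\qquad d=t_1+t_2+\cdots-\operatorname{cyc}\pi, \tag{6}$$
*and $0\le d\le k-\operatorname{cyc}\pi$ for each placement.*

(See Section 3.) At $\alpha=1$ this is the formula conjectured by Stanley and proved by Féray [F], [FS1]. Thus (6) deforms that formula in the way that (3) is expected to deform (2).

The closest earlier result is due to Ben Dali and Dołęga [BDD], who also work one layer of the diagram at a time. Their formula is a sum over maps on possibly non-orientable surfaces, weighted by powers of $\alpha-1$. Formula (6) uses only oriented maps, each with a single power of $\alpha$. Oriented maps were used for the top degree part of $\operatorname{Ch}_\pi$ by Śniady [S].

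Hanlon's conjecture is a separate assertion about the coefficient of each power sum. From Theorem 2 we obtain

**Theorem 3.** *Fix a constant $C$ and a nonempty partition $\mu$ without parts $1$. For all sufficiently large $n$, and all $\lambda\vdash n$ with $\lambda_1,\lambda_1'\le C\sqrt n$, Hanlon's conjecture holds for the coefficient of $p_\mu p_1^{\,n-|\mu|}$ in $J_\lambda$.*

(See Section 7.)

The idea taken from [KN], Lemma 3.3, is to compute a raising operator through its action on the Cauchy kernel, where it becomes a product of Dunkl operators in $m$ auxiliary variables. Raising operators for Jack polynomials originate with Lapointe and Vinet [LV].

In Section 1 we restate the conjecture as an inequality. In Section 2 we show that each auxiliary Dunkl operator deletes one point of a permutation, and Theorem 2 follows in Section 3. Formula (4) and its extensions are proved in Sections 4 and 5. In Section 6 we compare them with (2) by means of Kempe's interchange of two colours. The last section treats large diagrams.

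## Contents

§1: A reformulation of the conjecture.
§2: Raising operators and deletion of points.
§3: An $\alpha$-analogue of the Stanley–Féray formula.
§4: Columns of equal height.
§5: Adding a top row.
§6: Kempe interchanges.
§7: Large diagrams.

References

## §1: A reformulation of the conjecture

In this section we fix notation and reduce (3) to an inequality. Our reference for Jack polynomials is [M], VI.10.

Put $\beta=1/\alpha$, and let $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$. With $P_\nu$ the monic Jack polynomial, and $a(s),l(s)$ the arm and leg of a box, one has
$$\langle J_\lambda,P_\nu\rangle=\delta_{\lambda\nu}\prod_{s\in\lambda}(\alpha a(s)+l(s)+\alpha), \tag{1.1}$$
$$\theta^{\lambda'}_\mu(1/\alpha)=(-\alpha)^{\ell(\mu)-n}\,\theta^\lambda_\mu(\alpha). \tag{1.2}$$

Define a linear form on symmetric functions by $\varphi_\lambda(f)=\beta^n\langle J_\lambda,f\rangle$. Let $\varphi^\vee_\lambda$ be the form $\varphi_{\lambda'}$ with $\alpha$ and $\beta$ exchanged. By (1.2), for $\mu\vdash n$,
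$$\varphi_\lambda(p_\mu)=\beta^{\,n-\ell(\mu)}z_\mu\theta^\lambda_\mu,\qquad \varphi^\vee_\lambda(p_\mu)=(-1)^{n-\ell(\mu)}z_\mu\theta^\lambda_\mu. \tag{1.3}$$
The kernel of restriction to $m$ variables is spanned by the $P_\nu$ with $\ell(\nu)>m$. Hence $\varphi_\lambda$ may be applied to symmetric polynomials in $m$ variables whenever $m\ge\ell(\lambda)$.

Let $N^\lambda_\mu$ be the number of pairs $(\sigma,\tau)\in R_\lambda\times C_\lambda$ with $\tau\sigma$ of type $\mu$. For a polynomial $g(\alpha)$, let $\|g\|$ be the sum of the absolute values of its coefficients.

**Lemma 1.1.** *Hanlon's conjecture holds for the coefficient of $p_\mu$ in $J_\lambda$ if and only if*
$$\|\theta^\lambda_\mu\|\le N^\lambda_\mu. \tag{1.4}$$
*This condition is unchanged when $\lambda$ is replaced by $\lambda'$.*

*Proof.* Necessity is clear. By [KS], the coefficients of $J_\lambda$ in the augmented monomial basis lie in $\mathbb N[\alpha]$. Augmented monomials are integral combinations of power sums, so $\theta^\lambda_\mu\in\mathbb Z[\alpha]$.

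Let $A$ and $-B$ be the sums of its positive and of its negative coefficients. Write $N^\lambda_\mu=N^++N^-$ according to $\operatorname{sgn}\tau$. By (2) we have $A-B=N^+-N^-$, so (1.4) gives $N^+-A=N^--B\ge0$. Use $A$ positive and $B$ negative pairs to produce the monomials of $\theta^\lambda_\mu$. Put $w=0$ on the remaining pairs, which then cancel.

The last assertion follows from (1.2) and $N^{\lambda'}_\mu=N^\lambda_\mu$. ∎

## §2: Raising operators and deletion of points

In this section we move the raising operator to the auxiliary variables $y_1,\dots,y_m$ and compute its action on power sums.

Let $K_{ij}$ exchange $y_i$ and $y_j$. The Dunkl operators
$$D_i=\frac{\partial}{\partial y_i}+\beta\sum_{j\ne i}\frac{1}{y_i-y_j}(1-K_{ij}) \tag{2.1}$$
commute with each other [D1] and are permuted by $\mathfrak S_m$. For $i\neq j$ they satisfy $[D_j,y_i]=-\beta K_{ij}$.

Put $\xi_i=y_iD_i+\beta\sum_{j<i}K_{ij}$. These operators commute, and a symmetric polynomial in them acts on $P_\nu(y)$ by its value at $(\nu_i+\beta(m-i))_{i=1}^m$. This is the limit $q\to1$ of [KN], (2.20); see (3.13) there, with the variables in reverse order.

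**Proposition 2.1.** *If $\ell(\lambda)\le m$, then for every symmetric polynomial $f(y_1,\dots,y_m)$,*
$$\varphi_{\lambda+(1^m)}(f)=\varphi_\lambda(D_1\cdots D_mf). \tag{2.2}$$

*Proof.* The commutation relations give $D_1\cdots D_{i-1}\xi_i=y_iD_1\cdots D_i$. By induction, $\xi_1\cdots\xi_m=y_1\cdots y_mD_1\cdots D_m$. Therefore
$$D_1\cdots D_mP_\nu=\prod_{i=1}^m(\nu_i+\beta(m-i))\;P_{\nu-(1^m)}, \tag{2.3}$$
where the right side is $0$ if $\nu_m=0$. By (1.1), $\varphi_\nu(P_\nu)=\prod_s(a(s)+1+\beta l(s))$. For $\nu_m>0$, the product in (2.3) is the contribution of the first column. Hence (2.2) holds for every $f=P_\nu$. ∎

Equivalently, the raising operator $B_m:J_\lambda\mapsto J_{\lambda+(1^m)}$ acts on the kernel $\Pi=\prod(1-x_iy_j)^{-\beta}$ by $B^x_m\Pi=\alpha^mD_1\cdots D_m\Pi$. This is the Jack case of [KN], (3.17).

A *chain system with $i$ paths* is a finite set divided into nonempty cyclically ordered *cycles* and $i$ linearly ordered *paths*. The paths are numbered $1,\dots,i$ and may be empty. If they have $\kappa_1,\dots,\kappa_i$ points, the *monomial* of the system is
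$$y_1^{\kappa_1}\cdots y_i^{\kappa_i}\prod_{\text{cycles }\gamma}p_{|\gamma|}(y).$$

To *delete* a point $v$ means to remove it and create one new path, which receives the next number. If $v$ lies on a cycle, the new path is the rest of that cycle, starting after $v$. If $v$ lies on a path, the new path is the part after $v$, and the old path keeps the part before $v$.

**Lemma 2.2.** *Let $M$ be the monomial of a chain system with $i-1$ paths, where $i\le m$. Then $D_iM$ is the sum, over all points $v$, of the monomial obtained by deleting $v$. The coefficient is $1$ if $v$ lies on a cycle and $-\beta$ if $v$ lies on a path.*

*Proof.* Write $M=gh$, where $g=\prod_{j<i}y_j^{\kappa_j}$ and $h$ is symmetric. Then $D_iM=g\,\partial h/\partial y_i+h\,D_ig$. Since $\partial p_k/\partial y_i=ky_i^{k-1}$, the first term gives the deletions on cycles. In $D_ig$ only the indices $j<i$ contribute, and
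$$\frac{y_j^{\kappa}-y_i^{\kappa}}{y_i-y_j}=-\sum_{a+b=\kappa-1}y_j^ay_i^b$$
gives the deletions on path $j$. ∎

Let $\pi$ be a permutation of $V$, regarded as a chain system without paths. For $L\subset V$ we use the following notation:

- $\pi_L$ is the first-return map of $\pi$ on $L$;
- $t(L)=\operatorname{cyc}\pi_L$ is the number of cycles of $\pi$ meeting $L$;
- $\kappa(v)$, for $v\in L$, is the number of points passed before $v$ first returns to $L$;
- $p_{\pi,L}$ is the product of $p_{|\gamma|}$ over the cycles $\gamma$ not meeting $L$.

For $l\le m$, repeated use of Lemma 2.2 gives
$$D_l\cdots D_1\,p_\pi=\sum_{v_1,\dots,v_l\text{ distinct}}(-\beta)^{l-t(L)}\,y_1^{\kappa(v_1)}\cdots y_l^{\kappa(v_l)}\,p_{\pi,L}, \tag{2.4}$$
where $L=\{v_1,\dots,v_l\}$. Summing over all choices of $l$ of the operators, we obtain for every $l\ge0$
$$e_l(D_1,\dots,D_m)\,p_\pi=\sum_{|L|=l}(-\beta)^{l-t(L)}\,\widetilde m_L\,p_{\pi,L},\qquad \widetilde m_L=\sum_{\iota:L\hookrightarrow[1,m]}\ \prod_{v\in L}y_{\iota(v)}^{\kappa(v)}. \tag{2.5}$$

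## §3: An $\alpha$-analogue of the Stanley–Féray formula

In this section we prove Theorem 2 by rewriting (2.5) in power sums. A permutation of $L$ is extended to $V$ by the identity.

**Lemma 3.1.** *For $\eta\in\mathfrak S_L$, let $\pi'$ be the first-return map of $\eta^{-1}\pi$ on $V\setminus L$, and let $o$ be the number of cycles of $\eta^{-1}\pi$ contained in $L$. Then*
$$\prod_{i=1}^m(1+D_i)\;p_\pi=\sum_{L\subset V}\beta^{|L|-t(L)}\sum_{\eta\in\mathfrak S_L}\operatorname{sgn}(\eta)\,m^{o}\,p_{\pi'}. \tag{3.1}$$

*Proof.* The signs of the permutations fixing a map $L\to[1,m]$ add up to $0$ unless the map is injective. Hence, with $p_0=m$,
$$\widetilde m_L=\sum_{\rho\in\mathfrak S_L}\operatorname{sgn}(\rho)\prod_{\text{cycles }\gamma\text{ of }\rho}p_{\sum_{v\in\gamma}\kappa(v)}.$$
Write $\rho=\eta^{-1}\pi_L$. This is the first-return map of $\eta^{-1}\pi$ on $L$, and the numbers $\kappa(v)$ are the same for $\eta^{-1}\pi$ as for $\pi$. So the product above, multiplied by $p_{\pi,L}$, equals $m^op_{\pi'}$. Also $\operatorname{sgn}\rho=(-1)^{|L|-t(L)}\operatorname{sgn}\eta$. Now sum (2.5) over $l$. ∎

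*Proof of Theorem 2.* By (5) and (1.3),
$$\operatorname{Ch}_\pi(\lambda)=\alpha^{k-\operatorname{cyc}\pi}\,\varphi_\lambda(\exp(p_1)\,p_\pi).$$
It therefore suffices to prove
$$\varphi_\lambda(\exp(p_1)\,p_\pi)=\sum_{\text{placements}}\operatorname{sgn}(\tau)\,\beta^{\,k-t_1-t_2-\cdots}. \tag{3.2}$$
We use induction on the number of columns. For empty $\lambda$, both sides are $1$ if $V$ is empty and $0$ otherwise.

Let $m=\lambda'_1$ and $\nu=\lambda-(1^m)$. We have $D_i\exp(p_1)=\exp(p_1)(1+D_i)$ as operators. By Proposition 2.1 and Lemma 3.1, the left side of (3.2) equals
$$\sum_{L}\sum_{\eta\in\mathfrak S_L}\beta^{|L|-t(L)}\operatorname{sgn}(\eta)\,m^o\,\varphi_\nu(\exp(p_1)\,p_{\pi'}). \tag{3.3}$$

Consider the placements in $\lambda$ with $L=\operatorname{col}^{-1}(1)$ and $\tau|_L=\eta$. For these $t_1=t(L)$. Write $\tau=\eta\tau'$, so that $\eta^{-1}\pi=\tau'\sigma$. Since $\tau'$ fixes $L$ pointwise, $\pi'=\tau'\sigma_2=\pi_2$, and $o$ counts the cycles of $\sigma$ inside $L$.

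Such a placement is thus equivalent to a placement of $\pi'$ in $\nu$, together with a choice of one of the $m$ rows for each of these $o$ cycles. By induction, (3.3) is the right side of (3.2).

Finally, a cycle of $\pi_j$ that avoids column $j$ is a cycle of $\pi_{j+1}$. Hence $\operatorname{cyc}\pi_j\le t_j+\operatorname{cyc}\pi_{j+1}$, which gives $d\ge0$. The upper bound follows from $\sum t_j\le k$. ∎

Two points $a,b$ placed in the same box will be called a *collision*. The *exchange*
$$(\sigma,\tau)\longmapsto\big((a\,b)\sigma,\ \tau(a\,b)\big) \tag{3.4}$$
preserves $\pi$, $\operatorname{row}$ and $\operatorname{col}$, and reverses $\operatorname{sgn}\tau$. At $\alpha=1$ it cancels all non-injective placements, as in [FS1]. It preserves $\pi_j$ for $j\le\operatorname{col}a$, but it may change the later $t_j$. For this reason Theorem 2 does not imply (3), and we shall need a different expansion.

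## §4: Columns of equal height

In this section we iterate the raising operator for a fixed $m$, without returning to power sums after each step.

The form $[f,g]=(f(D)g)(0)$ on polynomials in $y_1,\dots,y_m$ is symmetric and $\mathfrak S_m$-invariant [D2]. Put $E=y_1\cdots y_m$ and $\psi_k(g)=[E^k,g]$. Then $\psi_k$ is $\mathfrak S_m$-invariant. By Proposition 2.1 it agrees with $\varphi_{(k^m)}$ on symmetric polynomials. We write $(x)_s=x(x+1)\cdots(x+s-1)$.

**Lemma 4.1.** *For $k\ge1$, $0\le s\le m$ and any polynomial $g$,*
$$\psi_k(y_1\cdots y_s\,g)=\beta^s(\alpha k)_s\;\psi_{k-1}(D_m\cdots D_{s+1}\,g). \tag{4.1}$$

*Proof.* By (2.1),
$$D_i\,\frac{E^k}{y_1\cdots y_{i-1}}=\big(k+\beta(i-1)\big)\frac{E^k}{y_1\cdots y_i}.$$
Since $D_i$ is adjoint to multiplication by $y_i$, the left side of (4.1) is
$$[D_s\cdots D_1E^k,\ g]=\beta^s(\alpha k)_s\,[E^{k-1}y_{s+1}\cdots y_m,\ g],$$
which is the right side. ∎

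We next describe the pairs $(\sigma,\tau)$ with a given product. Let $\Delta$ be a Young diagram whose columns may have been rearranged. An *arrow* $i\to j$ has a tail $i$ and a head $j$, both column indices. A *$\Delta$-colouring* of a family of arrows gives each arrow a row index, its *colour*, in such a way that both (colour, tail) and (colour, head) run through the boxes of $\Delta$ exactly once.

A *configuration* on $\pi$ is a function $\operatorname{col}$ on $V$ together with a $\Delta$-colouring of the arrows $\operatorname{col}v\to\operatorname{col}\pi v$, one for each $v\in V$. It determines two bijections $T,T':V\to\Delta$, given by (colour, tail) and (colour, head). Then $\sigma=T'T^{-1}$ preserves rows, $\tau=T\pi T'^{-1}$ preserves columns, and $\tau\sigma=T\pi T^{-1}$. Conversely, every such triple $(\sigma,\tau,T)$ comes from exactly one configuration. So, if $\Delta$ is a rearrangement of $\lambda$ and $\pi$ has type $\mu$,
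$$\#\{\text{configurations on }\pi\}=z_\mu N^\lambda_\mu. \tag{4.2}$$

Now let $\Delta$ have $r\ge 1$ columns, of heights $h,m,\dots,m$ in this order, where $h,m\ge1$ are arbitrary. Let $\nu$ be the corresponding partition. A family of arrows is *reduced* if it contains no arrow $i\to j$ with $j>i+1$. In that case let $s_j$ be the number of its arrows $j\to j+1$, and put
$$W(s)=\prod_{j=1}^{r-1}\frac{(\alpha(r-j))_{s_j}}{s_j!},\qquad |s|=s_1+\cdots+s_{r-1}. \tag{4.3}$$

**Proposition 4.2.** *For every permutation $\pi$ of $|\nu|$ points,*
$$\varphi^\vee_\nu(p_\pi)=\sum_{\text{reduced configurations on }\pi}(-1)^{|s|}\,W(s). \tag{4.4}$$

*Proof.* We first show that
$$\varphi_\nu(p_\pi)=\psi_{r-1}(D_h\cdots D_1p_\pi). \tag{4.5}$$
If $h>m$, the operators here act in $h$ variables, and afterwards $y_{m+1},\dots,y_h$ are set to $0$. In that case (4.5) is Proposition 2.1.

If $h\le m$, we work in $m$ variables, and Proposition 2.1 gives $\varphi_\nu(p_\pi)=\varphi_{(1^h)}(E(D)^{r-1}p_\pi)$. For symmetric $f$ of degree $h$ we have $\varphi_{(1^h)}(f)=D_h\cdots D_1f$. Indeed, this holds in $h$ variables, and by (2.4) the right side does not depend on $m\ge h$. Since the $D_i$ commute, (4.5) follows.

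Expand (4.5) by (2.4). Let $L_1$ be the set of deleted points, and suppose that it leaves $s_1$ nonempty paths. With $u=\min(h,m)$, the number of orderings of $L_1$ that survive the restriction to $m$ variables is
$$A(s_1)=u(u-1)\cdots(u-s_1+1)\,(h-s_1)!.$$
They all give the same value of $\psi_{r-1}$.

Suppose that sets $L_1,\dots,L_j$ have been removed, with $j<r$. Suppose that $s_j\le m$ nonempty paths remain, and that $\psi_{r-j}$ is to be applied. By invariance we may number these paths $1,\dots,s_j$ and discard the empty ones. The monomial is then $y_1\cdots y_{s_j}g$, where $g$ is the monomial of the system with the first point of each path removed.

Apply Lemma 4.1, and then Lemma 2.2 to delete $m-s_j$ further points. Let $L_{j+1}$ consist of these points and the $s_j$ first points. Every $m$-subset of the remaining points that contains the first points occurs in this way. Its total coefficient is
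$$(-1)^{s_j}(\alpha(r-j))_{s_j}\,(m-s_j)!\;(-\beta)^{m-t},$$
where $t$ is the number of cycles of $\pi$ met for the first time.

Put $\operatorname{col}v=j$ for $v\in L_j$. The conditions on the sets $L_j$ say exactly that the columns receive $h,m,\dots,m$ points and that the arrows are reduced. Moreover $s_j$ is the number of arrows $j\to j+1$. The powers of $-\beta$ multiply to $(-\beta)^{|\nu|-\operatorname{cyc}\pi}$. By (1.3),
$$\varphi^\vee_\nu(p_\pi)=\sum_{\operatorname{col}}(-1)^{|s|}W(s)\cdot A(s_1)\prod_{j=1}^{r-1}s_j!\,(m-s_j)!. \tag{4.6}$$

It remains to show that $A(s_1)\prod_j s_j!\,(m-s_j)!$ is the number of $\Delta$-colourings for the given function $\operatorname{col}$. Let $U_j$ denote the set of colours of the arrows $j\to j+1$. The arrows with tail $1$ can be coloured in $A(s_1)$ ways, since $U_1$ must lie in $[1,u]$. The $s_1$ arrows entering column $1$ from other columns must then carry the colours in $U_1$, in $s_1!$ ways.

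Assume that all arrows with an end in columns $1,\dots,j$ are coloured, and that the arrows from columns $>j$ to columns $\le j$ carry each colour of $U_j$ once. The $m-s_j$ uncoloured arrows with head $j+1$ must receive the colours outside $U_j$, in $(m-s_j)!$ ways. The arrows from columns $\ge j+1$ to columns $\le j+1$ now carry each of the $m$ colours once. In particular, those with tail $j+1$ have distinct colours.

The $s_{j+1}$ remaining arrows with tail $j+1$ receive the colours not yet used at that tail, in $s_{j+1}!$ ways. The assumption then holds for $j+1$. As $s_r=0$, the count is complete. ∎

In a reduced configuration every cycle of $\sigma$ runs through consecutive columns, so $(-1)^{|s|}=\operatorname{sgn}\sigma$. Thus the case $h=m$ of Proposition 4.2 is formula (4).

**Remark 4.3.** Reduced arrows correspond to the entries of a Hessenberg matrix. Proposition 4.2 is a combinatorial relative of the Hessenberg model of Killip and Nenciu [KiN] for the circular ensembles. Links between adjacent columns, weighted by the arm length, also occur in the monomial formula of [KS].

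## §5: Adding a top row

In this section we apply the raising operator once more, now in its dual form.

Keep $\nu$ and $\Delta$ as above, and let $\lambda=(b,\nu_1,\nu_2,\dots)$ with $b\ge r$. Let $\Delta^+$ be obtained from $\Delta$ by adding a row numbered $0$, in columns $1,\dots,b$. A configuration for $\Delta^+$ is called *reduced* if its arrows of positive colour are reduced. The numbers $s_j$ count only these arrows.

**Theorem 5.1.** *For a permutation $\pi$ of type $\mu\vdash|\lambda|$,*
$$z_\mu\theta^\lambda_\mu=\sum_{\text{reduced configurations on }\pi}\operatorname{sgn}(\tau)\,\alpha^{\,b-t(L)}\,W(s), \tag{5.1}$$
*where $L$ is the set of points whose outgoing arrow has colour $0$.*

*Proof.* Let $Z$ be a $b\times b$ matrix of indeterminates. Regard a monomial in its entries as a family of arrows, with $Z_{ij}$ standing for $i\to j$. Define a linear form $\mathcal W$ on monomials as follows. Its value on a reduced family is $(-1)^{|s|}W(s)$ times the number of $\Delta$-colourings, and its value on any other family is $0$.

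For a symmetric function $f$, write $f(Z)$ for its value at the eigenvalues of $Z$. Since
$$p_\pi(Z)=\sum_{\operatorname{col}}\ \prod_{v}Z_{\operatorname{col}v,\operatorname{col}\pi v},$$
Proposition 4.2 and linearity give $\varphi^\vee_\nu(f)=\mathcal W(f(Z))$ for all $f$ of degree $|\nu|$.

Now $\lambda'=\nu'+(1^b)$. Proposition 2.1 and (2.5), in $b$ variables and with $\alpha,\beta$ exchanged, give
$$\varphi^\vee_\lambda(p_\pi)=\sum_{|L|=b}(-\alpha)^{b-t(L)}\ \mathcal W\big(\widetilde m_L(Z)\,p_{\pi,L}(Z)\big). \tag{5.2}$$
The function $\widetilde m_L(Z)$ is the coefficient of $\prod_{v\in L}x_v$ in $\det\big(\sum_{v\in L}x_vZ^{\kappa(v)}\big)$. Hence
$$\widetilde m_L(Z)=\sum_{i,j}\operatorname{sgn}(ji^{-1})\prod_{v\in L}\big(Z^{\kappa(v)}\big)_{i(v),j(v)},$$
where $i$ and $j$ run over the bijections $L\to[1,b]$.

Expand the matrix powers, writing $i(v)=\operatorname{col}\pi v$ and $j(v)=\operatorname{col}\pi_Lv$. We obtain
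$$\widetilde m_L(Z)\,p_{\pi,L}(Z)=\operatorname{sgn}(\pi_L)\sum_{\operatorname{col}}\operatorname{sgn}(\sigma^0)\prod_{v\notin L}Z_{\operatorname{col}v,\operatorname{col}\pi v}.$$
The sum is over the functions $\operatorname{col}:V\to[1,b]$ for which the arrows leaving the points of $L$ form a permutation $\sigma^0$ of $[1,b]$. This is precisely the condition for giving those arrows the colour $0$.

Applying $\mathcal W$ colours the other arrows, so (5.2) becomes a sum over reduced configurations. Finally,
$$\operatorname{sgn}\pi_L=(-1)^{b-t(L)},\qquad (-1)^{|s|}\operatorname{sgn}\sigma^0=\operatorname{sgn}\sigma=\operatorname{sgn}\pi\,\operatorname{sgn}\tau.$$
With (1.3) this gives (5.1). ∎

## §6: Kempe interchanges

In this section we prove Theorem 1. The polynomial $W(s)$ has nonnegative coefficients, so
$$\|W(s)\|=\prod_{j=1}^{r-1}\binom{r-j+s_j-1}{s_j}. \tag{6.1}$$
We shall show that there are enough non-reduced configurations to account for these binomial coefficients. Throughout, $\pi$ is fixed and the configurations are those for $\Delta^+$.

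An arrow of positive colour from column $j$ to a later column is called a *$j$-ascent*. Let $s_j$ be the number of $j$-ascents; for reduced configurations this agrees with the earlier notation. Let $\mathcal C_j$ be the set of configurations in which, for all $i\le j$, every $i$-ascent has head $i+1$. Thus $\mathcal C_0$ consists of all configurations and $\mathcal C_{r-1}$ of the reduced ones.

Fix $j$ with $1\le j<r$, and fix $s_1,\dots,s_{j-1}$. For $\mathbf d=(d_{j+1},\dots,d_r)$, let $n(\mathbf d)$ count the configurations in $\mathcal C_{j-1}$ that have these values of $s_1,\dots,s_{j-1}$, and in which exactly $d_l$ of the $j$-ascents have head $l$.

**Lemma 6.1.** *Let $j+1<l\le r$, $d_l=0$ and $0\le c\le d_{j+1}$. Let $\mathbf d'$ be obtained from $\mathbf d$ by replacing $(d_{j+1},d_l)$ with $(d_{j+1}-c,\,c)$. Then $n(\mathbf d)\le n(\mathbf d')$.*

*Proof.* Take a configuration counted by $n(\mathbf d)$. Let $U$ be the set of points in columns $j+1$ and $l$. Both columns have the rows $0,\dots,m$. So each point of $U$ has a unique partner in the other column whose incoming arrow has the same colour, and likewise for the outgoing arrow. This defines two involutions $\iota_{\rm in},\iota_{\rm out}$ of $U$.

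Call the orbits of the group they generate *Kempe cycles*. Their intersections with column $j+1$ are the cycles of the permutation $g=\iota_{\rm out}\iota_{\rm in}$ of that column.

Interchanging the labels $j+1$ and $l$ on a union of Kempe cycles, with all colours unchanged, gives another configuration. For $i<j$, an arrow of positive colour with tail $i$ has head at most $j$, so it is not affected. The new configuration therefore lies in $\mathcal C_{j-1}$ and has the same $s_1,\dots,s_j$.

Let $H$ be the set of the $d_{j+1}$ points of column $j+1$ at which a $j$-ascent ends. Let $g_H$ be the first-return map of $g$ on $H$. Given a $g_H$-stable subset $S\subset H$ of size $c$, interchange the labels on the Kempe cycles that meet $S$. The result is counted by $n(\mathbf d')$.

This map on pairs (configuration, $S$) is injective. Indeed, the Kempe cycles are unchanged. Since $d_l=0$, the set $S$ is recovered as the set of ends of $j$-ascents in column $l$.

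It remains to count the pairs. The arrows ending in $H$ all go from $j$ to $j+1$, and they have distinct positive colours. Hence $\mathfrak S_H$ acts freely on our configurations with the given function $\operatorname{col}$ and set $H$, by permuting these colours. The tails of these arrows lie outside $U$, so $\iota_{\rm out}$ does not change.

If each $v\in H$ receives the former incoming colour of $\rho(v)$, then $g$ becomes $g\rho$, and $g_H$ becomes $g_H\rho$. Along one orbit of the action, $g_H$ therefore takes every value in $\mathfrak S_H$ exactly once. A permutation of $H$ has on average one stable subset of size $c$. So the number of pairs is $n(\mathbf d)$. ∎

**Proposition 6.2.** *One has*
$$\sum_{\text{reduced configurations}}\|W(s)\|\ \le\ \#\,\mathcal C_0. \tag{6.2}$$

*Proof.* Applying Lemma 6.1 for $l=j+2,\dots,r$ in turn gives $n(s_j,0,\dots,0)\le n(\mathbf d)$ for every $\mathbf d$ with sum $s_j$. There are $\binom{r-j+s_j-1}{s_j}$ such vectors $\mathbf d$. Adding these inequalities, and then summing over $s_1,\dots,s_j$ with the appropriate weights, we get
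$$\sum_{\mathcal C_j}\ \prod_{i\le j}\binom{r-i+s_i-1}{s_i}\ \le\ \sum_{\mathcal C_{j-1}}\ \prod_{i\le j-1}\binom{r-i+s_i-1}{s_i}.$$
Use this for $j=r-1,\dots,1$, together with (6.1). ∎

*Proof of Theorem 1.* By Lemma 1.1 we may conjugate, and so assume that the columns of $\lambda$ of height greater than $1$ are equal with at most one exception. The case $|\lambda|\le1$ is trivial. A single row is conjugate to a single column, so we may also assume that $\lambda$ has at least two rows. Then $\lambda$ has the form treated in Section 5. Theorem 5.1, Proposition 6.2 and (4.2) give
$$z_\mu\|\theta^\lambda_\mu\|\ \le\sum_{\text{reduced configurations}}\|W(s)\|\ \le\ z_\mu N^\lambda_\mu .$$
This is (1.4). ∎

**Remark 6.3.** For $\lambda=\mu=(3,3)$, formula (4) gives $\theta^\lambda_\mu=4\alpha^4+6\alpha^3+6\alpha^2$, while $N^\lambda_\mu=16$. So equality can occur in (1.4) beyond hooks. Equality of column heights is used in both Lemma 4.1 and Lemma 6.1, and we have no substitute for it in general.

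## §7: Large diagrams

In this section we deduce Theorem 3 from Theorem 2.

Let $\pi$ have type $\mu\vdash k$, with $\ell$ parts, all greater than $1$. Write $\theta=\theta^\lambda_{\mu\cup1^{n-k}}$ and $N=N^\lambda_{\mu\cup1^{n-k}}$, so that $\operatorname{Ch}_\pi(\lambda)=z_\mu\theta$. For $\sigma\in R_\lambda$ and $\tau\in C_\lambda$, a box fixed by $\tau\sigma$ is fixed by both factors. Hence the number of injective placements of $\pi$ is $z_\mu N$.

We regard a factorization $\pi=\tau\sigma$ as an oriented bipartite map. Its edges are the points of $V$, and its faces are the cycles of $\pi$. Its *row vertices* and *column vertices* are the cycles of $\sigma$ and $\tau$, labelled by $\operatorname{row}$ and $\operatorname{col}$. Then $t_j$ counts the faces of the submap on $V_j$ that touch a column vertex labelled $j$.

A map with $c$ components and total genus $g$ has $k+\ell-2(\ell-c+g)$ vertices. This number is at most $k+\ell$, with equality exactly for forests. The *defect* of a placement is $k+\ell$ minus the total number of rows and columns that it uses. We also put
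$$\varepsilon=\operatorname{sgn}(\tau)\,(-1)^{k-\ell-d}=(-1)^{\operatorname{cyc}\tau-\sum_jt_j}. \tag{7.1}$$

*Proof of Theorem 3.* There are $O(n^{(k+\ell-\delta)/2})$ placements of defect at least $\delta$. On the other hand, $\lambda$ contains a square of side at least $\sqrt n/(2C)$. Therefore one placement of defect $\delta$ produces, by increasing relabellings of its rows and columns, at least a positive constant times $n^{(k+\ell-\delta)/2}$ placements. These have the same $d$, the same $\varepsilon$ and the same collisions.

A placement of defect $0$ is a forest with distinct labels. It has $\sum t_j=\operatorname{cyc}\tau$, so $\varepsilon=1$. A tree with $\mu_i$ edges can have any number of column vertices from $1$ to $\mu_i$, so every $d$ from $0$ to $k-\ell$ occurs. For large $n$ these placements determine the signs of all the coefficients in (6). Thus $z_\mu\|\theta\|=\sum\varepsilon$, and
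$$z_\mu\,(N-\|\theta\|)=2\,\#\{\text{injective placements with }\varepsilon=-1\}-\sum_{\text{non-injective}}\varepsilon. \tag{7.2}$$
By Lemma 1.1, it suffices to show that the right side is nonnegative.

*Case $\mu_1\ge4$.* A non-injective placement of defect $1$ is a forest with exactly one collision, and the two colliding edges share one vertex. If they share the column vertex, then $\varepsilon=1$. If they share the row vertex, two column vertices with the same label $j$ lie in one tree of $V_j$, and $\varepsilon=-1$. The exchange (3.4) matches these two kinds. So the last sum in (7.2) is $O(n^{(k+\ell-2)/2})$.

Now take a forest containing a path of four edges whose ends are column vertices. Give both ends the smallest column label, and give all other vertices distinct labels. This placement is injective, has defect $1$, and has $\varepsilon=-1$. Hence (7.2) is positive for large $n$.

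*Case $\mu_1\le3$.* Call a placement *split* if $\sigma$ and $\tau$ preserve every cycle of $\pi$. Its weight in (6) is then a product over these cycles. If one cycle contains a collision in column $j$, at most one of its points lies in a later column, so the exchange preserves all the $t_i$. Choosing the first such collision in a fixed order, we see that the split placements with a collision inside a cycle cancel. For $\ell=1$ this finishes the proof.

Let $\ell\ge2$. A remaining non-injective split placement of defect at most $2$ is a forest with one collision, between two different trees, and no other repeated label. It has $\varepsilon=1$.

A non-split placement of defect at most $2$ has $c=\ell-1$, $g=0$ and distinct labels, so its graph has exactly one circuit. The column vertex of smallest label on the circuit contributes $2$ to $\sum t_j$, and every other column vertex contributes $1$. Hence $\varepsilon=-1$. Such a placement is non-injective exactly when the circuit is a double edge, and the exchange matches these with the forests just described. So the last sum in (7.2) is $O(n^{(k+\ell-3)/2})$.

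Finally, take a circuit of four edges, with $\mu_1-2$ pendant edges inside and $\mu_2-2$ outside, and take trees for the other parts of $\mu$. With distinct labels this is an injective placement of defect $2$ with $\varepsilon=-1$. Again (7.2) is positive for large $n$. ∎

## References

[BD] H. Ben Dali, *A note on the map expansion of Jack polynomials*, arXiv:2310.17756.

[BDD] H. Ben Dali and M. Dołęga, *Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture*, arXiv:2305.07966.

[D1] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. **311** (1989), 167–183.

[D2] C. F. Dunkl, *Integral kernels with reflection group invariance*, Canad. J. Math. **43** (1991), 1213–1227.

[F] V. Féray, *Stanley's formula for characters of the symmetric group*, Ann. Comb. **13** (2010), 453–461.

[FS1] V. Féray and P. Śniady, *Asymptotics of characters of symmetric groups related to Stanley character formula*, Ann. of Math. **173** (2011), 887–906.

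[FS2] V. Féray and P. Śniady, *Zonal polynomials via Stanley's coordinates and free cumulants*, J. Algebra **334** (2011), 338–373.

[H] P. Hanlon, *Jack symmetric functions and some combinatorial properties of Young symmetrizers*, J. Combin. Theory Ser. A **47** (1988), 37–70.

[HW] J. Haglund and A. T. Wilson, *Macdonald polynomials and chromatic quasisymmetric functions*, arXiv:1701.05622.

[KiN] R. Killip and I. Nenciu, *Matrix models for circular ensembles*, Int. Math. Res. Not. (2004), 2665–2701.

[KN] A. N. Kirillov and M. Noumi, *Affine Hecke algebras and raising operators for Macdonald polynomials*, Duke Math. J. **93** (1998), 1–39. Formula numbers refer to the 1996 preprint.

[KS] F. Knop and S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. **128** (1997), 9–22.

[L] M. Lassalle, *A positivity conjecture for Jack polynomials*, Math. Res. Lett. **15** (2008), 661–681.

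[LV] L. Lapointe and L. Vinet, *A Rodrigues formula for the Jack polynomials and the Macdonald–Stanley conjecture*, Int. Math. Res. Not. (1995), 419–424.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[S] P. Śniady, *Asymptotics of Jack characters*, J. Combin. Theory Ser. A **166** (2019), 91–143.
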